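\documentclass[12pt]{amsart}

\usepackage{fullpage,amsmath,amssymb,amsthm,colonequals}
\usepackage{hyperref}

\newcommand{\defi}[1]{\textsf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\Otilde}{\widetilde{\sO}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\Sna}{S_{\mathrm{nonarch}}}

\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\vol}{vol}

\begin{document}

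\title{A lattice point proof of the analytic class number formula for $1$-dimensional affine schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Jordan--Poonen class number formula
for an order in a product of rings of $S$-integers
by a single count of lattice points,
valid in all characteristics at once.
The classical class number formula is not assumed,
and no ad\`eles, Fourier analysis, or cohomology are needed.
\end{abstract}

\maketitle

\section{Introduction}
\label{S:introduction}

Let $K$ be a number field.
Following Dirichlet, Dedekind \cite[Supplement~XI, \S184]{Dir94}
found the residue of $\zeta_K(s)$ at $s=1$ by counting:
the ideals in a given class correspond to points of a lattice modulo units,
and every class contributes the same amount.
The residue for a global function field is due to F.~K.~Schmidt \cite{Sch31}.
Jordan and Poonen \cite[Theorem~1.1]{JP20} extended both results
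to schemes that may be singular, may be reducible,
and may have components of different characteristics.
In the notation of Section~\ref{S:invariants}, their theorem reads as follows.

\begin{theorem}[Jordan--Poonen]
\label{T:main}
Suppose that $X=\Spec\sO$ is reduced, of finite type over $\Z$,
and of pure dimension~$1$, with $m$ irreducible components.
Then $(s-1)^m\zeta_X(s)$ continues holomorphically to a neighborhood of $s=1$, and
\begin{equation}
\label{E:main}
  \lim_{s\to1}(s-1)^m\zeta_X(s)
  =\frac{2^{r_1}\,(2\pi)^{r_2}\,h(\sO)\,R(\sO)}
        {w(\sO)\,\lvert\Disc\sO\rvert^{1/2}}
   \prod_{v\in\Sna}\frac{1-q_v^{-1}}{\log q_v}.
\end{equation}
\end{theorem}

The proof in \cite{JP20} has two stages.
The first treats $S$-integers, starting from the residue of the completed zeta function
supplied by Tate's thesis
and following Haar measures through exact sequences of id\`ele and Arakelov class groups.
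The second measures the effect of normalization
on the discriminant, units, regulator, and Picard group,
by means of local unit indices and the Leray spectral sequence.

We replace both stages by a count carried out in $\sO$ itself.
Three observations make this short.
\begin{itemize}
\item
The ring $\sO$ is a lattice in $\prod_{v\in S}K_v$,
and the sum of $1/\|x\|$ over its points in a large product of annuli is a Riemann sum.
\item
If the annuli have logarithmic width $\log q_v$ at each nonarchimedean $v$,
then the corresponding integral does not depend on the radii.
Averaging over the radii therefore treats all places alike,
and it avoids any study of the boundary of a fundamental domain for the units.
\item
Discarding the ideals that meet a singular point $\fp$
multiplies the density of lattice points by $1-q_\fp^{-1}$.
This is exactly the effect at $s=1$ of discarding the Euler factor at $\fp$.
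\end{itemize}

\begin{remark}
\label{R:inputs}
Besides the product formula and basic commutative algebra,
we use only the following facts.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item\label{I:normalization}
The normalization of a reduced finitely generated $\Z$-algebra
is a finite module over it \cite[7.8.3]{EGA}.
\item\label{I:units}
Let $S$ be a finite nonempty set of places of a global field,
including the archimedean ones.
Then the $S$-class group is finite,
and $x\mapsto(\log|x|_v)_{v\in S}$ maps the $S$-units, with finite kernel,
onto a full lattice in the sum-zero hyperplane of $\R^S$
\cite[\S\S17--18]{Cas67}, \cite[Chapter~14]{Ros02}.
\item\label{I:covolume}
A fractional ideal $\fa$ of a number field $K$ is a lattice in $K\otimes\R$
of covolume $N\fa\,\lvert\Disc K\rvert^{1/2}$,
if each factor $\C$ carries twice Lebesgue measure \cite[I.5.2]{Neu99}.
In a function field of genus $g$ with constant field $\F_q$,
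the Riemann--Roch space of a divisor of degree $n>2g-2$
has $q^{n+1-g}$ elements \cite[Chapter~5]{Ros02}.
\end{enumerate}
The first two are needed already to define the terms of \eqref{E:main}.
No property of any zeta function is assumed,
so the formulas of Dedekind and Schmidt are reproved along the way.
\end{remark}

\begin{remark}
Several ideas here are classical.
The passage from ideals to lattice points is Dedekind's.
Its version for ideals prime to a modulus,
and the use of an error term to continue past $s=1$,
go back to Weber and Landau; see \cite[VI.\S3 and VIII.\S2]{Lan94}.
Artin and Whaples \cite{AW45} counted elements in boxes uniformly for all global fields.
Integration over the logarithmic space modulo units is Hecke's device \cite{Hec17},
recast in Arakelov terms by van der Geer and Schoof \cite{GS00};
they apply it to a theta function, where we use a finite sum.
The definitions in Section~\ref{S:invariants} are those of \cite{JP20},
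which also contains versions of the preliminary
Lemmas \ref{L:structure} and~\ref{L:covolume}; we prove both.
\end{remark}

\begin{remark}
Yun \cite{Yun13} computed the residue of a different zeta function of an order,
by comparison with the maximal order.
Morin used Weil-\'etale cohomology to obtain a formula for $\zeta_X$ at $s=0$ \cite{Mor21},
and formulas at $s=1$ for functions that differ from $\zeta_X$
when $X$ is singular \cite{Mor23}.
\end{remark}

\subsection{Outline of the article}
Sections \ref{S:describing} and~\ref{S:invariants} describe $\sO$
and define the terms of \eqref{E:main}.
Section~\ref{S:counting} contains the count,
and Section~\ref{S:ideals} deduces Theorem~\ref{T:main} from it.
Sections \ref{S:example1} and~\ref{S:example2}, which are not part of the proof,
check the contribution of each ideal class in two examples.

\section{Describing the ring}
\label{S:describing}

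Fix $X=\Spec\sO$ as in Theorem~\ref{T:main}.
Write $\sO_1,\dots,\sO_m$ for the quotients of $\sO$ by its minimal primes,
$K_i$ for the fraction field of $\sO_i$,
and $\Otilde_i$ for the integral closure of $\sO_i$ in $K_i$.
Then $\sO$ has total ring of fractions $K\colonequals\prod K_i$
and normalization $\Otilde\colonequals\prod\Otilde_i$.

\begin{lemma}
\label{L:structure}
Each $\Otilde_i$ is the ring of $S_i$-integers of the global field $K_i$,
for a finite nonempty set $S_i$ of places including the archimedean ones.
There exists $d\in\sO\cap K^\times$ with $d\Otilde\subseteq\sO$.
The indices $(\Otilde:\sO)$ and $(\Otilde^\times:\sO^\times)$ are finite.
\end{lemma}

\begin{proof}
The field $K_i$ is global because $\sO_i$ is a finitely generated domain of dimension~$1$.
Let $S_i$ consist of the archimedean places
and the finitely many others at which some generator of $\sO_i$ is not integral.
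Being the intersection of the valuation rings containing $\sO_i$,
the ring $\Otilde_i$ is the ring of $S_i$-integers.
It is not a field, so $S_i\ne\emptyset$.
By Remark~\ref{R:inputs}\eqref{I:normalization},
the elements of $\Otilde$ have a common denominator $d$.
The ring $\Otilde/d\Otilde$ is finite, and $\sO$ contains both $d\Otilde$
and the kernel of $\Otilde^\times\to(\Otilde/d\Otilde)^\times$.
\end{proof}

\section{Invariants}
\label{S:invariants}

\subsection{Places and measures}
Put $S\colonequals\coprod S_i$.
It consists of $r_1$ real places, $r_2$ complex places,
and a set $\Sna$ of nonarchimedean places $v$, with residue fields of size $q_v$.
For $v\in S_i$, the completion of $K_i$ at $v$ is denoted $K_v$.
We use Lebesgue measure on $K_v$ if $v$ is real, twice Lebesgue measure if $v$ is complex,
and otherwise the Haar measure giving the valuation ring volume~$1$.
Normalize $|\;|_v$ so that multiplication by $a$ scales this measure by $|a|_v$.

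Give $V\colonequals\prod_{v\in S}K_v$ the product measure, and embed $K$ in $V$ diagonally.
For $x\in V^\times$ and $t\in\R^S$, put
\[
  \lambda(x)\colonequals(\log|x_v|_v)_{v\in S},\qquad
  \deg t\colonequals\sum_{v\in S}t_v,\qquad
  \|x\|\colonequals e^{\deg\lambda(x)}.
\]
A \defi{lattice} in $V$ is a discrete cocompact subgroup;
it has a bounded measurable fundamental domain, whose volume is its \defi{covolume}.

\subsection{The discriminant}
For a number field, $\Disc K_i$ has its usual meaning.
For a function field of genus $g$ with constant field $\F_q$, it means $q^{2g-2}$.
Set $\Disc\sO\colonequals(\Otilde:\sO)^2\prod\Disc K_i$.

\begin{lemma}
\label{L:covolume}
The ring $\sO$ is a lattice in $V$ of covolume $\lvert\Disc\sO\rvert^{1/2}$.
\end{lemma}

\begin{proof}
We may assume that $m=1$ and $\sO=\Otilde$.
Let $V_n\subseteq V$ be the open subgroup on which $|x_v|_v\le q_v^n$ for all $v\in\Sna$.
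Its nonarchimedean factor is compact of volume $M^n$,
where $M\colonequals\prod_{v\in\Sna}q_v$.
In a number field, $\sO\cap V_n$ is a fractional ideal of norm $M^{-n}$.
In a function field, it is the Riemann--Roch space of $n\sum_{v\in S}v$,
of size $M^nq^{1-g}$ for large $n$.
Either way, Remark~\ref{R:inputs}\eqref{I:covolume} shows that for large $n$
it is discrete and cocompact in $V_n$, of covolume $\lvert\Disc K\rvert^{1/2}$.
Thus $\sO$ is discrete, and $V/\sO$ is an increasing union of compact open subgroups
all of volume $\lvert\Disc K\rvert^{1/2}$.
These subgroups must coincide.
\end{proof}

Write $N\fa\colonequals(\sO:\fa)$ for an ideal $\fa\subseteq\sO$.
Comparing covolumes gives
\begin{equation}
\label{E:norm}
  N(x\sO)=\|x\|\qquad\text{for }x\in\sO\cap K^\times.
\end{equation}

\subsection{The units and the regulator}
Let $H\subseteq\R^S$ be the subspace on which $\sum_{v\in S_i}t_v=0$ for every $i$.
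Forgetting one coordinate in each $S_i$ identifies $H$ with $\R^{\#S-m}$
and so gives it a measure.
By Lemma~\ref{L:structure} and Remark~\ref{R:inputs}\eqref{I:units},
$L\colonequals\lambda(\sO^\times)$ is a full lattice in $H$,
and the kernel of $\sO^\times\to L$ is finite, so it is the torsion subgroup.
The \defi{regulator} $R(\sO)$ is the covolume of $L$,
and $w(\sO)$ is the order of this kernel.

\subsection{The class number}
Since $K$ is a finite product of fields,
$\Pic\sO$ is the group of invertible fractional ideals in $K$
modulo those of the form $x\sO$ with $x\in K^\times$.
Every class contains an ideal of $\sO$.
Such an ideal meets $K^\times$, so it has finite index by \eqref{E:norm}.
Put $h(\sO)\colonequals\#\Pic\sO$; its finiteness will come out of the proof.
The right side of \eqref{E:main} is $h(\sO)\,c$, where
\[
  c\colonequals\frac{\kappa\,R(\sO)}
   {w(\sO)\,\lvert\Disc\sO\rvert^{1/2}\prod_{v\in\Sna}\log q_v},
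  \qquad
  \kappa\colonequals2^{r_1}(2\pi)^{r_2}\prod_{v\in\Sna}(1-q_v^{-1}).
\]

\subsection{The zeta function}
For a maximal ideal $\fp\subset\sO$, put $q_\fp\colonequals N\fp$.
Then $\zeta_X(s)\colonequals\prod_\fp(1-q_\fp^{-s})^{-1}$.

\section{Counting lattice points}
\label{S:counting}

Let $Q\colonequals\prod_{v\in S}[0,\ell_v)$,
where $\ell_v=1$ for archimedean $v$ and $\ell_v=\log q_v$ otherwise.
For $t\in\R^S$, define the \defi{annulus}
\[
  A_t\colonequals\{\,x\in V^\times: t-\lambda(x)\in Q\,\}.
\]
For every $t$, we have
\begin{equation}
\label{E:annulus}
  \int_{A_t}\frac{dx}{\|x\|}=\kappa.
\end{equation}
Indeed, $\log|\;|_v$ carries $dx/|x|_v$ to $2$ times Lebesgue measure if $v$ is real,
and to $2\pi$ times Lebesgue measure if $v$ is complex.
If $v$ is nonarchimedean, then $|x_v|_v$ takes exactly one value $r$ on $A_t$,
and the set $\{|x_v|_v=r\}$ has volume $r(1-q_v^{-1})$.

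\begin{lemma}
\label{L:Riemann sum}
Let $\Lambda$ be a coset of a lattice in $V$ with fundamental domain $D$.
Fix $\tau_0\in\R$.
Then, uniformly for $t\in\R^S$ with $\tau\colonequals\min_v t_v\ge\tau_0$,
\[
  \sum_{x\in\Lambda\cap A_t}\frac1{\|x\|}=\frac{\kappa}{\vol D}+O(e^{-\tau/2}).
\]
\end{lemma}

\begin{proof}
We may take $D$ to be bounded.
The sets $x+D$ for $x\in\Lambda$ tile $V$.
Let $E$ be the union of those with $x\in A_t$.
Since $\tau\ge\tau_0$, every $y\in E$ satisfies $|y_v|_v=O(e^{t_v})$,
so $\vol E=O(e^{\deg t})$.
The sum therefore has $O(e^{\deg t})$ terms, each of size $O(e^{-\deg t})$.
It is thus bounded, and we may assume that $\tau$ is large.

Suppose that $x\in A_t$ and $y-x\in\pm D$.
Then $|y_v/x_v-1|_v=O(e^{-\tau})$ for all $v$.
Hence $\lambda(x)$ and $\lambda(y)$ agree at the nonarchimedean places,
and differ at each archimedean place by at most $\epsilon\colonequals Be^{-\tau/2}<1/2$,
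for a constant $B$.
Define $A_t^{\pm}$ like $A_t$, but with $[\mp\epsilon,1\pm\epsilon)$
in place of $[0,1)$ at the archimedean places.
Then $E\subseteq A_t^+$.
Also $A_t^-\subseteq E$, since a point of $A_t^-$
can lie in the tile $x+D$ only if $x\in A_t$.
As in \eqref{E:annulus}, the integral of $1/\|y\|$ over $A_t^\pm$
is $\kappa(1\pm2\epsilon)^{r_1+r_2}$.
Finally, $\|y\|/\|x\|=1+O(\epsilon)$ on each tile $x+D$ of $E$, so
\[
  \vol D\sum_{x\in\Lambda\cap A_t}\frac1{\|x\|}
  =(1+O(\epsilon))\int_E\frac{dy}{\|y\|}=\kappa+O(\epsilon).\qedhere
\]
\end{proof}

\begin{proposition}
\label{P:count}
Let $\Lambda\subseteq\sO$ be stable under $\sO^\times$,
and suppose that $\Lambda$ is the union of a proportion $\delta$
of the cosets of some ideal of finite index.
Then
\[
  Z(s)\colonequals\sum_{x\in(\Lambda\cap K^\times)/\sO^\times}\|x\|^{-s}
\]
converges for $\re s>1$, and $(s-1)^mZ(s)\to\delta c$ as $s\to1^+$.
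If $m=1$, then $(s-1)Z(s)$ continues holomorphically to a neighborhood of $1$.
\end{proposition}

\begin{proof}
Put $G(t)\colonequals\sum_{x\in\Lambda\cap A_t}1/\|x\|$,
and note that $\Lambda\cap A_t\subseteq K^\times$.
The function $G$ is $L$-periodic,
and a given $x$ contributes to it exactly when $t\in\lambda(x)+Q$.
Group the terms into $\sO^\times$-orbits.
Since $\sO^\times\to L$ is $w(\sO)$-to-$1$, unfolding gives, for $z>0$,
\begin{equation}
\label{E:unfold}
\begin{split}
  \int_{\R^S/L}G(t)\,e^{-z\deg t}\,dt
  &=w(\sO)\sum_{x\in(\Lambda\cap K^\times)/\sO^\times}
      \frac1{\|x\|}\int_{\lambda(x)+Q}e^{-z\deg t}\,dt\\
  &=w(\sO)\,J(z)\,Z(1+z),
\end{split}
\end{equation}
where $J(z)\colonequals\int_Qe^{-z\deg t}\,dt$
is entire and $J(0)=\prod_{v\in\Sna}\log q_v$.

To evaluate the left side, write $t_v=f_v+u_i/\#S_i$ for $v\in S_i$,
with $f\in H$ and $u\in\R^m$.
Then $u_i=\sum_{v\in S_i}t_v$ and $dt=df\,du$.
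We may integrate over $f\in F$, a bounded fundamental domain for $L$ in $H$,
of volume $R(\sO)$.
The product formula gives $\sum_{v\in S_i}\log|x_v|_v\ge0$ for $x\in\sO\cap K^\times$,
so $G(t)=0$ unless all $u_i\ge0$.
On $F\times[0,\infty)^m$ the $t_v$ are bounded below,
so Lemmas \ref{L:covolume} and~\ref{L:Riemann sum} yield
\[
  G(t)=\frac{\delta\kappa}{\lvert\Disc\sO\rvert^{1/2}}
       +O\Bigl(\sum_ie^{-\eta u_i}\Bigr),
  \qquad\eta\colonequals\frac1{2\,\#S}.
\]
Multiplying by $e^{-z(u_1+\dots+u_m)}$ and integrating, we obtain
\[
  w(\sO)\,J(z)\,Z(1+z)
  =\frac{\delta\kappa\,R(\sO)}{\lvert\Disc\sO\rvert^{1/2}}\,z^{-m}+O(z^{1-m}).
\]
This proves the convergence and the limit.
By absolute convergence, \eqref{E:unfold} holds for $\re z>0$.
If $m=1$, the integral of the error term converges and is holomorphic for $\re z>-\eta$,
which gives the continuation.
\end{proof}

\section{Relating ideals to lattice points}
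\label{S:ideals}

\subsection{Partial zeta functions}
Fix $d$ as in Lemma~\ref{L:structure}.
Let $T$ be the finite set of maximal ideals of $\sO$ containing $d$,
and put $\theta\colonequals\prod_{\fp\in T}(1-q_\fp^{-1})$.
Let $\calI$ be the set of invertible ideals of $\sO$ contained in no $\fp\in T$.
For $\calC\in\Pic\sO$, define
\[
  \zeta(s,\calC)\colonequals\sum_{\fa\in\calI\cap\calC}(N\fa)^{-s}.
\]
Since $\sO[1/d]=\Otilde[1/d]$,
the local ring at each maximal ideal $\fp\notin T$ is a discrete valuation ring.
Localizing shows that $\calI$ is the free commutative monoid on these $\fp$,
and that $N$ is multiplicative on it.
Thus, for real $s>1$, we have an equality in $[0,\infty]$:
\begin{equation}
\label{E:Euler}
  \zeta_X(s)\prod_{\fp\in T}(1-q_\fp^{-s})=\sum_{\calC\in\Pic\sO}\zeta(s,\calC).
\end{equation}

\begin{proposition}
\label{P:class}
For every $\calC$, the series $\zeta(s,\calC)$ converges for $\re s>1$,
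and $(s-1)^m\zeta(s,\calC)\to\theta c$ as $s\to1^+$.
If $m=1$, then $(s-1)\zeta(s,\calC)$ continues holomorphically to a neighborhood of $1$.
\end{proposition}

\begin{proof}
Choose $\fb\subseteq\sO$ in the class $\calC^{-1}$.
An invertible module over a finite ring is free, so
\begin{equation}
\label{E:free}
  \fb/\fa\fb\simeq\sO/\fa
\end{equation}
as $\sO$-modules, for every ideal $\fa$ of finite index.
The map $x\mapsto\fa\colonequals x\fb^{-1}$ is a bijection
from $(\fb\cap K^\times)/\sO^\times$ to the set of ideals of $\sO$ in $\calC$,
and $N\fa\,N\fb=N(x\sO)=\|x\|$ by \eqref{E:free} and \eqref{E:norm}.
Moreover, $\fa\in\calI$ if and only if $x$ lies in
\[
  \Lambda\colonequals\fb-\bigcup_{\fp\in T}\fp\fb.
\]
Hence $\zeta(s,\calC)=(N\fb)^sZ(s)$, with $Z$ as in Proposition~\ref{P:count}.
The set $\Lambda$ is an $\sO^\times$-stable union of cosets of $d\fb$.
Under $\fb/d\fb\simeq\sO/d\sO$, these cosets correspond to the elements
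outside every $\fp\in T$,
which make up a proportion $\theta$ by the Chinese remainder theorem.
So Proposition~\ref{P:count} applies with $\delta=\theta/N\fb$.
\end{proof}

\subsection{Conclusion of the proof}
Suppose first that $\Pic\sO$ is finite.
Insert Proposition~\ref{P:class} into \eqref{E:Euler} and cancel $\theta$.
We find that $\zeta_X(s)$ converges for $\re s>1$, that
\begin{equation}
\label{E:real limit}
  \lim_{s\to1^+}(s-1)^m\zeta_X(s)=h(\sO)\,c,
\end{equation}
and that $(s-1)\zeta_X(s)$ is holomorphic at $1$ if $m=1$.

By Remark~\ref{R:inputs}\eqref{I:units}, this applies to each $\Spec\Otilde_i$.
For arbitrary $\sO$, the equality $\sO[1/d]=\Otilde[1/d]$ shows that
$\zeta_X(s)$ and $\prod_i\zeta_{\Spec\Otilde_i}(s)$
differ by finitely many Euler factors, all holomorphic and nonzero at $1$.
So $(s-1)^m\zeta_X(s)$ is always holomorphic at $1$.
In particular it stays bounded as $s\to1^+$.
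Since each class contributes the same positive amount $\theta c$ to \eqref{E:Euler}
in the limit, $\Pic\sO$ is finite.
Therefore \eqref{E:real limit} holds for every $\sO$,
and Theorem~\ref{T:main} is proved.
\qed

\section{Example 1: two copies of \texorpdfstring{$\Spec\Z$}{Spec Z} glued at a point}
\label{S:example1}

Take $\sO=\{(a,b)\in\Z^2:a\equiv b\pmod p\}$ with $p$ an odd prime, and take $d=p$.
Here $m=r_1=2$, $R(\sO)=1$, $w(\sO)=2$, and $\Disc\sO=p^2$,
so $c=2/p$ and $\theta=1-p^{-1}$.
The members of $\calI$ are the ideals $\sO\cap(a\Z\times b\Z)$, of norm $ab$,
for positive integers $a,b$ prime to $p$.
Such an ideal is principal exactly when $a\equiv\pm b\pmod p$.
Hence $h(\sO)=(p-1)/2$,
and each class consists of $2(p-1)$ residue classes of pairs modulo $p$.
Therefore
\[
  \lim_{s\to1}(s-1)^2\zeta(s,\calC)=\frac{2(p-1)}{p^2}=\theta c,
\]
as in Proposition~\ref{P:class}.
Also $\zeta_X(s)=(1-p^{-s})\zeta_\Q(s)^2$
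has leading coefficient $1-p^{-1}=h(\sO)\,c$.

\section{Example 2: a cuspidal curve}
\label{S:example2}

Take $\sO=\F_q[y^2,y^3]$ and $d=y^2$.
Here $S=\{\infty\}$, $R(\sO)=1$, $w(\sO)=q-1$, and $\Disc\sO=1$,
so $c=1/(q\log q)$ and $\theta=1-q^{-1}$.
The members of $\calI$ are the ideals $\sO\cap f\,\F_q[y]$, of norm $q^{\deg f}$,
for polynomials $f$ with $f(0)=1$,
and $f\mapsto f'(0)$ induces $\Pic\sO\simeq\F_q$.
Each class contains $(q-1)q^{n-2}$ polynomials of each degree $n\ge2$, so
\[
  \lim_{s\to1}(s-1)\zeta(s,\calC)=\frac{q-1}{q^2\log q}=\theta c.
\]
Also $\zeta_X(s)=(1-q^{1-s})^{-1}$ has residue $1/\log q=h(\sO)\,c$.

\end{document}
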